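\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iop}{\int_{\Omega'}}
\newcommand{\na}{\nabla}
\newcommand{\ve}{v_\eps}
\newcommand{\De}{\Delta_\eps}
\newcommand{\Pe}{P_\eps}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\Wz}{W_0^{1,2}(\Omega)}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[A degenerate non-local replicator problem]
{An elementary approach to existence and blow-up in a degenerate non-local replicator problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
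We give a short proof of the results of Kavallaris, Lankeit and Winkler on the Dirichlet problem for
\[
 u_t=u\Delta u+u\io|\na u|^2
\]
in a bounded domain: locally positive weak solutions exist, their mass decays, is conserved or blows up in finite time according as it is initially less than, equal to or greater than $1$, and blow-up occurs in all of $\Ombar$. The solution is given by an explicit formula in terms of a solution of $v_s=v\Delta v$, which we construct from an ordinary differential equation in $L^\infty(\Om)$. No parabolic existence or regularity theory is used. The argument also removes one hypothesis on the data and yields uniqueness.

\medskip\noindent
{\bf Math Subject Classification (2020):} 35K55, 35K65, 35B44, 91A22.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Om\subset\R^N$, $N\ge1$, be a bounded domain with smooth boundary. This note concerns the problem
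\begin{equation}\label{P}
 \left\{\begin{array}{ll}
 u_t=u\Delta u+u\io|\na u|^2,\qquad & x\in\Om,\ t>0,\\[1mm]
 u(x,t)=0, & x\in\partial\Om,\ t>0,\\[1mm]
 u(x,0)=u_0(x), & x\in\Om,
 \end{array}\right.
\end{equation}
in which $u\ge0$ describes a population of players distributed over a continuum of strategies. For the model we refer to \cite{KPY} and \cite[Appendix A]{KLW}.

\medskip\noindent
{\bf Degenerate diffusion and the non-local source.}\quad
Weak solutions of $v_s=v\Delta v$ need be neither continuous nor unique \cite{BDU,DL}, so that it is not obvious how to control the Dirichlet integral in \eqref{P}. Kavallaris, Lankeit and Winkler \cite{KLW} overcame this by solving non-degenerate non-local problems, using Schauder estimates and a fixed point theorem, for specially prepared initial data. To pass to the limit they proved strong convergence of the gradients, first in the interior and then up to the boundary. A continuation argument gave a maximal solution, whose behaviour they determined by further estimates. For unit mass, Lankeit \cite{La} showed that the Dirichlet integral of these solutions does not increase and that they converge to an equilibrium; he left the question of uniqueness aside.

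The work closest to ours is that of Lankeit and Winkler \cite{LW} on the Cauchy problem in $\R^N$ with unit mass. They observed that a change of amplitude and time turns the equation in \eqref{P} into $v_s=v\Delta v$, and they used the theory of classical solutions of the latter. We take this substitution from them. Related changes of unknown for replicator-mutator equations appear in \cite{AC}.

\medskip\noindent
{\bf Main results.}\quad
We use the solution concept of \cite{KLW}.

\begin{defn}\label{def}
Let $T\in(0,\infty]$. A nonnegative $u\in L^\infty_{loc}(\Ombar\times[0,T))\cap L^2_{loc}([0,T);\Wz)$ with $u_t\in L^2_{loc}(\Ombar\times[0,T))$ is a \emph{weak solution} of \eqref{P} in $\Om\times(0,T)$ if
\begin{equation}\label{weak}
 -\int_0^T\!\!\io u\varphi_t+\int_0^T\!\!\io\na u\cdot\na(u\varphi)
 =\io u_0\varphi(\cdot,0)+\int_0^T\Big(\io u\varphi\Big)\Big(\io|\na u|^2\Big)
\end{equation}
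for all $\varphi\in C_0^\infty(\Om\times[0,T))$. It is \emph{locally positive} if $\frac1u\in L^\infty(K\times(0,T'))$ for every compact $K\subset\Om$ and every finite $T'\le T$.
\end{defn}

Weak solutions are identified with their representatives in $C^0([0,T);L^2(\Om))$. Let $\Phi\in C^2(\Ombar)$ solve $-\Delta\Phi=1$ in $\Om$ with $\Phi|_{\partial\Om}=0$, and put $\|f\|_{\Phi,\infty}:=\esssup_\Om|f/\Phi|$. The hypotheses of \cite{KLW} are
\begin{itemize}
\item[(H1)] $u_0\in L^\infty(\Om)\cap\Wz$,
\item[(H2)] $u_0\ge0$ and $\frac1{u_0}\in L^\infty_{loc}(\Om)$,
\item[(H3)] $L:=\|u_0\|_{\Phi,\infty}<\infty$.
\end{itemize}
We assume (H1) and (H2) throughout, and write
\[
 m:=\io u_0,\qquad E_0:=\io|\na u_0|^2.
\]
Condition (H3) will be needed only for the estimate in which $L$ occurs. The next three theorems contain the three main theorems of \cite{KLW}.

\begin{thm}\label{T1}
There exist $\Tmax\in(0,\infty]$ and a locally positive weak solution $u$ of \eqref{P} in $\Om\times(0,\Tmax)$ such that
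\begin{equation}\label{ext}
 \text{either}\quad\Tmax=\infty\quad\text{or}\quad\lim_{t\nearrow\Tmax}\|u(\cdot,t)\|_{L^\infty(\Om)}=\infty.
\end{equation}
If $\Om'\subset\subset\Om$ is a smoothly bounded domain, $-\Delta\phi=1$ in $\Om'$, $\phi|_{\partial\Om'}=0$ and $C_{\Om'}:=\iop\phi$, then for all $t\in(0,\Tmax)$,
\begin{multline}\label{grad}
 \io|\na u(\cdot,t)|^2\le E_0\exp\bigg[\frac1{2C_{\Om'}}\Big(\sup_{\tau\in(0,t)}\io u(\cdot,\tau)\Big)\\
 \times\Big(\iop\phi\ln u(\cdot,t)-\iop\phi\ln u_0+\int_0^t\!\!\iop u\Big)\bigg].
\end{multline}
If also (H3) holds, then for all $t\in(0,\Tmax)$,
\begin{equation}\label{phinorm}
 \|u(\cdot,t)\|_{\Phi,\infty}\le\max\Big\{\|u_0\|_{\Phi,\infty},\ \esssup_{\tau\in(0,t)}\io|\na u(\cdot,\tau)|^2\Big\}.
\end{equation}
\end{thm}

The fate of this solution is decided by its initial mass.

\begin{thm}\label{T2}
Let $u$ and $\Tmax$ be as in Theorem \ref{T1}.
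\begin{itemize}
\item[(i)] If $m<1$, then $\Tmax=\infty$ and $\io u(\cdot,t)\to0$ as $t\to\infty$.
\item[(ii)] If $m=1$, then $\Tmax=\infty$ and $\io u(\cdot,t)=1$ for all $t>0$.
\item[(iii)] If $m>1$, then $\Tmax<\infty$ and $\io u(\cdot,t)\to\infty$ as $t\nearrow\Tmax$.
\end{itemize}
\end{thm}

In the last case, let $\mathcal B$ be the set of those $x\in\Ombar$ for which there are $(x_k,t_k)\in\Om\times(0,\Tmax)$ with $x_k\to x$, $t_k\to\Tmax$ and $u(x_k,t_k)\to\infty$.

\begin{thm}\label{T3}
If $m>1$, then $\essinf_K u(\cdot,t)\to\infty$ as $t\nearrow\Tmax$ for each compact $K\subset\Om$. In particular, $\mathcal B=\Ombar$.
\end{thm}

All three theorems will be read off from the formula
\begin{equation}\label{formula}
 u(\cdot,t)=\frac{v(\cdot,s)}{\sigma(s)},\qquad
 \sigma(s)=1-m+\io v(\cdot,s),\qquad t=\int_0^s\sigma,
\end{equation}
where $v$ solves $v_s=v\Delta v$ with zero boundary values and $v(\cdot,0)=u_0$. Since the mass of $v$ decreases from $m$ to $0$, the denominator reaches zero exactly when $m>1$. The numerator then is still positive, so that $u$ blows up everywhere.

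To construct $v$ we replace $\Delta$ by its Yosida approximation. This gives an ordinary differential equation in $L^\infty(\Om)$ which accepts $u_0$ itself as initial value. (Replicator equations with bounded pay-off are treated as Banach space ODEs in \cite{OR}.) As $\Delta v$ is linear in $v$, weak convergence of gradients is enough for the passage to the limit. As $v$ is global, no continuation argument is needed.

Section \ref{S2} contains this construction and the proof of Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} follow in Sections \ref{S3} and \ref{S4}. The Appendix, on which these proofs do not depend, shows that locally positive weak solutions are unique, so that our solution is the one found in \cite{KLW}.

\section{Weak solutions: approximation and change of variables}\label{S2}
For $\eps\in(0,1)$ and $f\in L^2(\Om)$, let $\Pe f\in\Wz$ be the weak solution $w$ of $w-\eps\Delta w=f$. The operator $\Pe$ is a symmetric contraction on $L^2(\Om)$. By the weak maximum principle it preserves order and satisfies $0\le\Pe1\le1$, so it is a contraction on $L^\infty(\Om)$ as well (see \cite[Chapters 7 and 9]{Br} for these facts). The Yosida approximation
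\[
 \De:=\frac{\Pe-I}{\eps}=\Delta\Pe
\]
is therefore symmetric and bounded on $L^2(\Om)$, and bounded on $L^\infty(\Om)$.

\begin{lem}\label{Lyos}
For all $\psi\in C_0^\infty(\Om)$,
\begin{equation}\label{barr}
 \De1\le0,\qquad \De\psi\ge-\|\Delta\psi\|_{L^\infty(\Om)},\qquad \De(\Phi+\eps)=-1.
\end{equation}
For all $f\in L^2(\Om)$,
\begin{equation}\label{Q}
 Q_\eps(f):=-\io f\De f=\io|\na\Pe f|^2+\frac1\eps\io(f-\Pe f)^2.
\end{equation}
Moreover, $Q_\eps(u_0)\le E_0$.
\end{lem}
\begin{proof}
The first inequality says that $\Pe1\le1$. If $\psi\in C^2(\Ombar)$ vanishes on $\partial\Om$, then $\Pe(\psi-\eps\Delta\psi)=\psi$, that is, $\De\psi=\Pe\Delta\psi$. This gives the second inequality, and also $\De(\Phi+\eps)=-\Pe1+(\Pe1-1)=-1$.

With $w=\Pe f$ we have $\io w(f-w)=\eps\io|\na w|^2$, whence \eqref{Q}. By Dirichlet's principle, $w$ minimizes $\zeta\mapsto\io|\na\zeta|^2+\frac1\eps\io(f-\zeta)^2$ on $\Wz$. Taking $\zeta=f=u_0$ proves the last claim.
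\end{proof}

The equation $v_s=v\De v$ has a comparison principle.

\begin{lem}\label{Lcomp}
Let $f,g\in C^1([0,S];L^\infty(\Om))$ satisfy $f\ge0$, $f_s\le f\De f$, $g_s\ge g\De g$ and $f(0)\le g(0)$. Then $f\le g$.
\end{lem}
\begin{proof}
The difference $d=f-g$ satisfies $d_s\le f\De d+d\De g$, and $\De d\le\frac1\eps\Pe d_+$ where $d>0$. Hence
\[
 \frac12\frac d{ds}\io d_+^2\le\Big(\frac1\eps\|f\|_{L^\infty(\Om)}+\|\De g\|_{L^\infty(\Om)}\Big)\io d_+^2,
\]
and $d_+=0$ by Gronwall's lemma.
\end{proof}

We can now solve the approximate problem and obtain all the estimates we need. Separated barriers of the kind used here also occur in \cite{KLW}, and the monotonicity of a Rayleigh-type quotient is a familiar tool in nonlinear diffusion (cf.\ \cite{BH}).

\begin{lem}\label{Lapp}
The problem
\begin{equation}\label{ode}
 v_{\eps s}=\ve\De\ve,\qquad\ve(0)=u_0,
\end{equation}
has a solution $\ve\in C^1([0,\infty);L^\infty(\Om))$. For each compact $K\subset\Om$ there is $c_K>0$, independent of $\eps$, such that for all $s\ge0$,
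\begin{equation}\label{pweps}
 0\le\ve\le\|u_0\|_{L^\infty(\Om)}\ \text{ in }\Om,\qquad
 \ve\ge\frac{c_K}{1+s}\ \text{ in }K,\qquad
 \ve\le\frac{L(\Phi+\eps)}{1+Ls}\ \text{ in }\Om,
\end{equation}
the last inequality under (H3). Furthermore, with $M_\eps:=\io\ve$,
\begin{equation}\label{eneps}
 Q_\eps(\ve)\le\frac{E_0}{m^2}M_\eps^2\le E_0
 \qquad\text{and}\qquad
 \int_0^\infty\!\!\io v_{\eps s}^2\le\frac{E_0}2\|u_0\|_{L^\infty(\Om)}.
\end{equation}
\end{lem}
\begin{proof}
The map $f\mapsto f\De f$ is Lipschitz on bounded subsets of $L^\infty(\Om)$. The Picard--Lindel\"of theorem thus gives a maximal solution, and $\ve(s)=u_0\exp\int_0^s\De\ve\ge0$. By (H2) we can choose $\psi\in C_0^\infty(\Om)$ with $0\le\psi\le u_0$ and $\psi>0$ on $K$; let $k:=\|\Delta\psi\|_{L^\infty(\Om)}$. According to \eqref{barr}, the functions
\[
 \|u_0\|_{L^\infty(\Om)},\qquad\frac{\psi}{1+ks},\qquad\frac{L(\Phi+\eps)}{1+Ls}
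\]
are, respectively, a supersolution, a subsolution and a solution of the equation in \eqref{ode}. Lemma \ref{Lcomp} yields \eqref{pweps}. In particular $\ve$ is bounded, hence global.

Let $F_\eps:=Q_\eps(\ve)\ge0$. By \eqref{ode}, the symmetry of $\De$ and the Cauchy--Schwarz inequality,
\[
 M_\eps'=-F_\eps,\qquad
 F_\eps'=-2\io\ve(\De\ve)^2\le-\frac{2F_\eps^2}{M_\eps}.
\]
Thus both $M_\eps$ and $F_\eps/M_\eps^2$ are nonincreasing. As $F_\eps(0)\le E_0$, the first part of \eqref{eneps} follows. The second follows on integrating $\io v_{\eps s}^2\le-\frac12\|u_0\|_{L^\infty(\Om)}F_\eps'$.
\end{proof}

For the limit function we shall control $\Delta v$ only in the interior. Integration by parts is justified by the following special case of a theorem of Brezis and Browder \cite{BB}, whose short proof we include.

\begin{lem}\label{Lparts}
Let $f,g\in\Wz$ with $\Delta f\in L^2_{loc}(\Om)$. If $g\Delta f$ is integrable or nonnegative, then $\io g\Delta f=-\io\na f\cdot\na g$.
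\end{lem}
\begin{proof}
If $g$ has compact support, this follows by mollification. In general, take $\zeta_k\in C_0^\infty(\Om)$ with $\zeta_k\to g$ in $W^{1,2}(\Om)$ and a.e., and let
\[
 g_k:=\max\big\{-|\zeta_k|,\,\min\{g,|\zeta_k|\}\big\}.
\]
The $g_k$ have compact support, are bounded in $\Wz$, lie between $0$ and $g$, and tend to $g$ a.e. Hence $g_k\rightharpoonup g$ in $\Wz$, and
\[
 \io g_k\Delta f=-\io\na f\cdot\na g_k\to-\io\na f\cdot\na g.
\]
If $g\Delta f\ge0$, Fatou's lemma shows that $g\Delta f$ is integrable. In either case dominated convergence finishes the proof.
\end{proof}

We next let $\eps\searrow0$.

\begin{lem}\label{Lv}
There is $v\in C^0([0,\infty);L^2(\Om))$ with $v(\cdot,0)=u_0$, $v_s\in L^2(\Om\times(0,\infty))$ and $v(\cdot,s)\in\Wz$ for all $s\ge0$, such that
\begin{equation}\label{veq}
 \Delta v(\cdot,s)=\frac{v_s(\cdot,s)}{v(\cdot,s)}\in L^2_{loc}(\Om)\qquad\text{for a.e. }s>0.
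\end{equation}
For all $s\ge0$ and all compact $K\subset\Om$,
\begin{equation}\label{pw}
 0\le v\le\|u_0\|_{L^\infty(\Om)}\ \text{ in }\Om,\qquad
 v\ge\frac{c_K}{1+s}\ \text{ in }K,\qquad
 v\le\frac{L\Phi}{1+Ls}\ \text{ in }\Om,
\end{equation}
the last inequality under (H3). The functions $M(s):=\io v(\cdot,s)$ and $F(s):=\io|\na v(\cdot,s)|^2$ satisfy, with some $\kappa=\kappa(\Om)>0$,
\begin{equation}\label{MF}
 M'=-F\ \text{ a.e.},\qquad \kappa M^2\le F\le\frac{E_0}{m^2}M^2\le E_0\ \text{ on }[0,\infty).
\end{equation}
\end{lem}
\begin{proof}
Let $w_\eps:=\Pe\ve$. By \eqref{Q} and \eqref{eneps}, for all $s\ge0$ we have
\[
 \io|\na w_\eps|^2\le E_0,\qquad\io(\ve-w_\eps)^2\le\eps E_0,
\]
and $w_{\eps s}=\Pe v_{\eps s}$ is bounded in $L^2(\Om\times(0,\infty))$. The theorems of Rellich and Arzel\`a--Ascoli give a sequence $\eps\searrow0$ along which $w_\eps$, and hence $\ve$, converge to some $v$ in $C^0_{loc}([0,\infty);L^2(\Om))$. Then $v_{\eps s}\rightharpoonup v_s$ in $L^2(\Om\times(0,\infty))$, and $w_\eps(s)\rightharpoonup v(\cdot,s)$ in $\Wz$ for every $s$. So \eqref{pweps} implies \eqref{pw}, while \eqref{Q}, \eqref{eneps} and weak lower semicontinuity give the upper bounds for $F$. The lower bound is Poincar\'e's inequality.

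For $\zeta\in C_0^\infty(\Om\times(0,\infty))$, equation \eqref{ode} states that
\[
 \int_0^\infty\!\!\io w_\eps\Delta\zeta=\int_0^\infty\!\!\io v_{\eps s}\frac{\zeta}{\ve}.
\]
By the lower bound in \eqref{pweps}, $\zeta/\ve\to\zeta/v$ in $L^2(\Om\times(0,\infty))$. Hence $\Delta v=v_s/v$ in the sense of distributions, which gives \eqref{veq}. Finally, $M$ is locally absolutely continuous, and $v\Delta v=v_s$ is integrable over $\Om$ for a.e.\ $s$. Lemma \ref{Lparts} therefore shows that $M'=\io v\Delta v=-F$.
\end{proof}

We return to \eqref{P}. Define
\[
 \sigma:=1-m+M,\qquad s_*:=\sup\{s>0\mid\sigma(s)>0\},\qquad\Tmax:=\int_0^{s_*}\sigma.
\]
By \eqref{MF}, $\sigma$ is Lipschitz continuous and decreasing, with $\sigma(0)=1$ and $\sigma'=-F$. Thus $t=\int_0^s\sigma$ defines a $C^1$ diffeomorphism of $[0,s_*)$ onto $[0,\Tmax)$. From now on $s$ and $t$ are always related in this way, and $u$ is defined by \eqref{formula}.

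\begin{lem}\label{Lclock}
We have $M(s)\to0$ as $s\to\infty$. If $m\le1$, then $s_*=\Tmax=\infty$. If $m>1$, then $\Tmax\le s_*<\infty$ and $\sigma(s_*)=0$.
\end{lem}
\begin{proof}
Since $M>0$ by \eqref{pw}, \eqref{MF} gives $\kappa\le(1/M)'\le E_0/m^2$, so that
\[
 \frac{m}{1+E_0s/m}\le M(s)\le\frac m{1+\kappa ms}.
\]
If $m\le1$, then $\sigma\ge M$ is positive and not integrable over $(0,\infty)$. If $m>1$, then $\sigma$ decreases from $1$ to the negative limit $1-m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Write $E(t):=\io|\na u(\cdot,t)|^2=F(s)/\sigma^2(s)$ and $y(t):=\io u(\cdot,t)$. Then
\begin{equation}\label{y}
 y(t)=\frac{M(s)}{\sigma(s)}=1+\frac{m-1}{\sigma(s)},\qquad
 \frac d{ds}\frac1{\sigma}=E,\qquad\frac{ds}{dt}=\frac1\sigma.
\end{equation}

\emph{Solution property and \eqref{ext}.} On compact subintervals of $[0,s_*)$ the function $1/\sigma$ is Lipschitz. So $u$ inherits from Lemma \ref{Lv} the regularity required in Definition \ref{def}, and $u(\cdot,0)=u_0$. By the chain rule and \eqref{veq},
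\begin{equation}\label{ueq}
 u_t=\frac1\sigma\Big(\frac{v\Delta v}{\sigma}+Ev\Big)=u\Delta u+Eu\qquad\text{a.e. in }\Om\times(0,\Tmax).
\end{equation}
Multiplying by $\varphi$ and integrating by parts, we obtain \eqref{weak}. Since $\sigma\le1$, \eqref{pw} gives $u\ge c_K/(1+s)$ in $K$. By Lemma \ref{Lclock}, $s$ is bounded on $(0,T')$ for each finite $T'\le\Tmax$, so $u$ is locally positive. If $\Tmax<\infty$, then $m>1$ and $\sigma(s_*)=0$ by the same lemma. Hence $y(t)\to\infty$ as $t\nearrow\Tmax$ by \eqref{y}, which proves \eqref{ext}.

\emph{Proof of \eqref{grad}.} From \eqref{MF} we have $E\le E_0(y/m)^2$. From \eqref{y} we have $y'=(y-1)E$, and thus $(\ln y)'=(1-\frac1y)E\le\frac y4E$ because $(y-2)^2\ge0$. Therefore
\begin{equation}\label{Eexp}
 E(t)\le E_0\exp\Big[\frac12\Big(\sup_{(0,t)}y\Big)\int_0^tE\Big].
\end{equation}
As in \cite{KLW}, we now test \eqref{ueq} with $\phi/u$. Since $\partial_\nu\phi\le0$ on $\partial\Om'$,
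\[
 \frac d{dt}\iop\phi\ln u-C_{\Om'}E=-\iop\na u\cdot\na\phi
 =-\iop u-\int_{\partial\Om'}u\,\partial_\nu\phi\ge-\iop u.
\]
Integration gives $C_{\Om'}\int_0^tE\le\iop\phi\ln u(\cdot,t)-\iop\phi\ln u_0+\int_0^t\iop u$, and \eqref{Eexp} turns into \eqref{grad}.

\emph{Proof of \eqref{phinorm}.} Fix $t$ and let $\Lambda\ge L$ be the right-hand side of \eqref{phinorm}. By \eqref{y}, $1/\sigma(s)\le1+\Lambda s$, so that \eqref{pw} yields
\[
 u(\cdot,t)\le\frac{L(1+\Lambda s)}{1+Ls}\,\Phi\le\Lambda\Phi.\qedhere
\]
\end{proof}

\section{Total mass. Proof of Theorem \ref{T2}}\label{S3}
The mass is given explicitly by \eqref{y}, and it only remains to take limits.

\begin{proof}[Proof of Theorem \ref{T2}]
The assertions on $\Tmax$ are contained in Lemma \ref{Lclock}, and $s\nearrow s_*$ as $t\nearrow\Tmax$. If $m<1$, then $y(t)\le M(s)/(1-m)\to0$. If $m=1$, then $y\equiv1$. If $m>1$, then $y(t)=1+(m-1)/\sigma(s)\to\infty$.
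\end{proof}

\section{Global blow-up. Proof of Theorem \ref{T3}}\label{S4}
Here we use that $v$ is still locally positive at the finite time $s_*$.

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{formula}, \eqref{pw} and Lemma \ref{Lclock},
\begin{equation}\label{low}
 \essinf_Ku(\cdot,t)\ge\frac{c_K}{(1+s_*)\,\sigma(s)}\to\infty\qquad\text{as }t\nearrow\Tmax.
\end{equation}
Every neighbourhood of a point of $\Ombar$ contains a closed ball $K\subset\Om$. Hence $\mathcal B=\Ombar$, whichever representative of $u$ is used to define $\mathcal B$.
\end{proof}

\begin{rem}\rm
The rate of blow-up follows as well. We have $\frac d{dt}\sigma^2=-2F$, and $\kappa(m-1)^2\le F\le E_0$ on $[0,s_*]$ by \eqref{MF}. So $\sigma^2$ lies between two positive multiples of $\Tmax-t$. By \eqref{pw} and \eqref{low}, on each compact subset of $\Om$ the solution lies between two positive multiples of $(\Tmax-t)^{-1/2}$.
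\end{rem}

\section{Appendix: Uniqueness}
The next lemma shows that Theorems \ref{T1}--\ref{T3} do not depend on the way in which the solution is constructed. We reverse the substitution and then integrate in time, as in Oleinik's uniqueness proof for the porous medium equation (see \cite[Chapter 5]{Va}).

\begin{lem}
If $\tilde u$ is a locally positive weak solution of \eqref{P} in $\Om\times(0,T)$, then $T\le\Tmax$ and $\tilde u=u$ in $\Om\times(0,T)$.
\end{lem}
\begin{proof}
Let $\tilde E:=\io|\na\tilde u|^2$. Integrating the first term of \eqref{weak} by parts shows that $\tilde u(\cdot,0)=u_0$. By mollification, the resulting identity holds for all bounded $\varphi$ with compact support in $\Om\times(0,T)$ and $\na\varphi\in L^2$. Choosing $\varphi=\zeta/\tilde u$ with $\zeta\in C_0^\infty(\Om\times(0,T))$, we find that $(\ln\tilde u)_\tau=\Delta\tilde u+\tilde E$ in the sense of distributions, where $\tau$ denotes time. Put
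\[
 a(\tau):=\exp\int_0^\tau\tilde E,\qquad r:=\int_0^\tau a,\qquad R:=\int_0^Ta,\qquad
 \tilde v(\cdot,r):=\frac{\tilde u(\cdot,\tau)}{a(\tau)}.
\]
Then $\tilde v\in L^2_{loc}([0,R);\Wz)$, and integration in time gives
\[
 \ln\tilde v(\cdot,r)-\ln u_0=\Delta\int_0^\tau\tilde u=\Delta\int_0^r\tilde v\qquad\text{for }r\in(0,R).
\]
By \eqref{veq}, also $\ln v(\cdot,r)-\ln u_0=\Delta\int_0^rv$. Hence $W(\cdot,r):=\int_0^r(\tilde v-v)$ satisfies
\[
 \Delta W=\ln\tilde v-\ln v\in L^\infty_{loc}(\Om),\qquad
 W_r\,\Delta W=(\tilde v-v)(\ln\tilde v-\ln v)\ge0.
\]
Lemma \ref{Lparts} shows that $\frac12\frac d{dr}\io|\na W|^2=\io\na W\cdot\na W_r\le0$ for a.e.\ $r$. As $W(\cdot,0)=0$, we get $W\equiv0$, and so $\tilde v=v$ on $[0,R)$.

Finally, $\frac d{dr}\frac1a=-\tilde E/a^2=-F(r)=\sigma'(r)$ and $a(0)=1$, so that $1/a(\tau)=\sigma(r)$. This implies $R\le s_*$ and $\tau=\int_0^r\sigma$. Thus $T\le\Tmax$, and $\tilde u$ is given by \eqref{formula}.
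\end{proof}

\end{document}
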